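\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lip}{\mathrm{Lip}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Regularity of Disintegrations]{A Short Proof of the Regularity of
Disintegrations for Hyperbolic Skew Products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hyperbolic skew product, conditional measures, SRB measures.}
\subjclass[2020]{Primary: 37A25; Secondary: 37C30}

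\begin{abstract}
Butterley and Melbourne showed that, for a hyperbolic skew product, averaging
over stable fibres against the conditional measures of the SRB measure preserves
both H\"older and $\cC^1$ regularity. We derive the two statements from one
inequality, obtained by freezing the conditional measures in their invariance
equation. Used once, it gives the H\"older case. Used again, it turns the
Lipschitz case into the $\cC^1$ case.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Delta$ be a compact Riemannian manifold, possibly with boundary, and let
$N$ be a compact metric space. On $\widehat\Delta=\Delta\times N$ consider a
continuous skew product
\[
\widehat F(x,z)=(Fx,G(x,z)),
\]
with iterates $\widehat F^n(x,z)=(F^nx,G_n(x,z))$. Our standing assumptions are
that $F$ is uniformly expanding, with absolutely continuous invariant
probability measure $\nu$, and that the fibres shrink:
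\begin{equation}\label{eq:shrink}
\delta_n:=\sup_{x\in\Delta}\diam G_n(x,N)\to0\quad\text{as $n\to\infty$}.
\end{equation}
Then $\nu$ lifts to an $\widehat F$-invariant probability measure $\eta$.
Identifying each fibre with $N$, we call a family $\{\eta_x\}_{x\in\Delta}$ of
probability measures on $N$ a disintegration of $\eta$ if every continuous
$v:\widehat\Delta\to\R$ satisfies
\begin{equation}\label{eq:disint}
\eta(v)=\int_\Delta\bar v\,d\nu,\qquad\text{where}\quad
\bar v(x)=\eta_x(v_x),\quad v_x=v(x,\cdot).
\end{equation}

To transfer rates of mixing from an expanding quotient to a hyperbolic system,
as in~\cite{AMV15,AV12,AGY06}, one needs $\bar v$ to be as regular as $v$.
Butterley and Melbourne established this for H\"older observables, for H\"older
observables on suspensions, and for $\cC^1$
observables~\cite[Propositions~6, 10 and~11]{BM17}. The aim of this note is to
give a simpler proof of these three results.

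The method of~\cite{BM17} is to approximate $\bar v$ by sums over the inverse
branches $h$ of $F^n$, and to control the maps $x\mapsto G_n(hx,z)$ uniformly
in~$n$. This takes one induction in the H\"older case. The $\cC^1$ case takes two
more, on the derivatives of these maps and on their dependence on $z$, followed
by a term-by-term proof that the approximations are Cauchy in $\cC^1$.

We work instead with the invariance equation, which expresses $\eta_x$ in terms
of the measures $\eta_{hx}$. For $x$ near $y$, we replace each $\eta_{hx}$ by
$\eta_{hy}$. The resulting expression is visibly as regular in $x$ as the data,
and the error is governed by the modulus of continuity $\omega$ of
$x\mapsto\eta_x$ at the much smaller scale $\|hx-hy\|$. One fixed value of $n$
gives $\omega(t)\le Ct^\alpha+\omega(t/2)$, which settles the H\"older case. When
$\alpha=1$, the error is therefore $O(e^{-\lambda n}\|x-y\|)$, and letting
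$n\to\infty$ shows that $\bar v$ is $\cC^1$. No bound on the regularity of
$x\mapsto G_n(hx,z)$ is required to be uniform in~$n$, so all the estimates
listed in the previous paragraph are avoided.

Several ingredients are known. The construction of $\eta_x$ is that
of~\cite{AV12} and~\cite[Proposition~3]{BM17}. Measuring the variation of
$\eta_x$ in a dual Lipschitz or H\"older norm is the approach of Galatolo and
Pacifico~\cite{GP10} and Galatolo and Lucena~\cite{GL20}. H\"older bounds were
obtained in this way, through Lasota--Yorke inequalities, by Bilbao, Bioni and
Lucena~\cite{BBL20} for uniformly contracted fibres and by Alves and
Bahsoun~\cite{AB26b} for fibres contracted on average. (See also
Kloeckner~\cite{K21} for general extensions with shrinking fibres.) Our
inequality for $\omega$ is a pared-down form of that argument, and the main
saving here is in the $\cC^1$ case. There the closest result after~\cite{BM17}
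that we know is~\cite[\S1.2]{AB26a}, where $x\mapsto\eta_x$ is shown to be
$\cC^1$ with values in the dual of $\cC^2(N)$, for $\cC^3$ contracting fibre maps
over an interval. The strategy of proving a Lipschitz bound first and then
extracting differentiability from invariance is borrowed from invariant manifold
theory, in particular from the Lipschitz jets of Hirsch, Pugh and
Shub~\cite{HPS77}.

Sections~\ref{sec:eta} and~\ref{sec:disint} set up the invariant measures and the
disintegration. The regularity results are stated and proved in
Section~\ref{sec:holder} (H\"older) and Section~\ref{sec:smooth} ($\cC^1$). No
result of the papers above is used in the proofs.

\section{Invariant Measures on $\Delta$ and $\widehat\Delta$}
\label{sec:eta}

This section fixes the hypotheses on $F$ and recalls some classical facts.
Distances in $\Delta$ and in $N$ are written $\|x-y\|$ and $\|z-z'\|$. Fix
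$\alpha\in(0,1]$. For a real function $f$ on either space, $|f|_\alpha$ is its
best $\alpha$-H\"older constant and $\|f\|_\alpha=|f|_\infty+|f|_\alpha$.

\begin{defn}\label{def:F}
Let $\Delta_0\subset\Delta$ be open and dense, and let $\{U_i\}$ be a finite or
countable family of disjoint open subsets of $\Delta_0$ covering $\Delta$ up to
zero volume. Suppose that each restriction $F:U_i\to\Delta_0$ is a
$\cC^{1+\alpha}$ diffeomorphism whose inverse extends to a homeomorphism
$\Delta\to\bar U_i$. Let $\cH_n$ be the set of compositions of $n$ such inverses,
and put $J_h=|\det Dh|$. We call $F$ \emph{uniformly expanding} if there are
$C_J,C_\lambda,\lambda>0$ such that, with $\theta_n=C_\lambda e^{-\lambda n}$,
\begin{equation}\label{eq:exp}
\|hx-hy\|\le\theta_n\|x-y\|,\qquad
|\log J_h(x)-\log J_h(y)|\le C_J\|x-y\|^\alpha,
\end{equation}
whenever $n\ge1$, $h\in\cH_n$ and $x,y\in\Delta_0$.
\end{defn}

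This is~\cite[Definition~5]{BM17} in the form in which it is used there. The
covering property underlies the formula for the transfer operator, and the bound
$|Dh|\le\theta_n$ is applied, through the mean value inequality, as
in~\eqref{eq:exp}; see the proofs of~\cite[Lemma~7 and Corollary~8]{BM17}.
We extend each $J_h$ continuously to $\Delta$, so that~\eqref{eq:exp} holds on
all of~$\Delta$.

It is classical that $\sum_{h\in\cH_n}\|J_h\|_\alpha\le C_J'$ for a constant
$C_J'$ independent of $n$, and that the density $\varphi$ of $\nu$ is
$\alpha$-H\"older and strictly positive.\footnote{Both facts are also taken as
known in~\cite{BM17}. For completeness: \eqref{eq:exp} gives
$\|J_h\|_\alpha\le(1+C_J)|J_h|_\infty\le C\vol(h\Delta_0)$, and the sets
$h\Delta_0$, $h\in\cH_n$, are disjoint. Next, let $\psi$ be a positive Lipschitz
probability density and let $\psi_n=\sum_{h\in\cH_n}J_h\,\psi\circ h$ be its
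image under $F^n$. Then $\int|\psi_n-\varphi|\le\int|\psi-\varphi|$, which can be
made arbitrarily small, and $|\log\psi_n|_\alpha\le C_J+1$ for large $n$
by~\eqref{eq:exp}. The probability densities obeying the last bound form a
compact subset of $\cC^0(\Delta)$, so $\varphi$ is one of them.}
For $h\in\cH_n$ and $x\in\Delta$, define a weight and a fibre map by
\[
p_h(x)=J_h(x)\frac{\varphi(hx)}{\varphi(x)},\qquad
g_{h,x}=G_n(hx,\cdot):N\to N.
\]
A change of variables gives
$\int w\,d\nu=\int\sum_{h\in\cH_n}p_h\;w\circ h\,d\nu$ for bounded measurable
$w$. By the facts just recalled and the invariance of $\nu$, we have for each $n$
\begin{equation}\label{eq:p}
\sum_{h\in\cH_n}\|p_h\|_\alpha<\infty,\qquad \sum_{h\in\cH_n}p_h\equiv1 .
\end{equation}
For $h\in\cH_n$ and $\ell\in\cH_m$, the definitions give
\begin{equation}\label{eq:cocycle}
p_{\ell\circ h}(x)=p_h(x)\,p_\ell(hx),\qquad
g_{\ell\circ h,x}=g_{h,x}\circ g_{\ell,hx}.
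\end{equation}

Finally, let $\eta$ be an $\widehat F$-invariant probability measure projecting
to $\nu$. One exists: take a weak limit point of
$n^{-1}\sum_{j<n}\widehat F^j_*\mu$, where $\mu$ is any probability measure
projecting to $\nu$. Proposition~\ref{prop:etax}(c) shows that there is only one.

\section{Disintegration}
\label{sec:disint}

Here we construct $\eta_x$ for every $x$, and record the invariance equation.
Fix a reference point $0\in N$.

\begin{prop}\label{prop:etax}
There are probability measures $\eta_x$ on $N$, $x\in\Delta$, such that
\begin{itemize}
\item[(a)] $(x,f)\mapsto\eta_x(f)$ is continuous on $\Delta\times\cC^0(N)$;
\item[(b)] $\eta_x(f)=\sum_{h\in\cH_n}p_h(x)\,\eta_{hx}(f\circ g_{h,x})$ for all
$x\in\Delta$, $f\in\cC^0(N)$, $n\ge1$;
\item[(c)] $\{\eta_x\}_{x\in\Delta}$ is a disintegration of $\eta$, for any
choice of $\eta$ as above.
\end{itemize}
\end{prop}

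\begin{proof}
Define probability measures by
$\eta_x^n(f)=\sum_{h\in\cH_n}p_h(x)f(g_{h,x}(0))$. By~\eqref{eq:p}, this
expression is continuous in $x$. By~\eqref{eq:cocycle},
\begin{equation}\label{eq:approx}
\eta_x^{n+m}(f)=\sum_{h\in\cH_n}p_h(x)\,\eta^m_{hx}(f\circ g_{h,x}).
\end{equation}
The image of $g_{h,x}$ has diameter at most $\delta_n$, so
\[
|\eta_x^{n+m}(f)-\eta_x^n(f)|\le\sup\{|f(z)-f(z')|:\|z-z'\|\le\delta_n\}.
\]
Hence $\eta_x^n(f)$ converges uniformly in $x$. The limit $\eta_x(f)$ is
continuous in $x$ and is a positive normalised linear functional of $f$, which
gives~(a). Letting $m\to\infty$ in~\eqref{eq:approx} gives~(b). For continuous
$v$, a change of variables yields
\[
\int_\Delta\eta_x^n(v_x)\,d\nu(x)=\int_\Delta v\circ\widehat F^n(x,0)\,d\nu(x)
=\int_{\widehat\Delta}v\circ\widehat F^n(x,0)\,d\eta(x,z).
\]
By~\eqref{eq:shrink}, the last integral differs from
$\eta(v\circ\widehat F^n)=\eta(v)$ by $o(1)$, and~\eqref{eq:disint} follows.
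\end{proof}

\begin{rmk}
In the notation of~\cite{BM17}, $\eta^n_x(v_x)=(\mathcal L^nv_n)(x)$, so our
$\bar v$ is the function studied there.
\end{rmk}

\section{H\"older regularity}
\label{sec:holder}

In this section we add the two hypotheses of~\cite[Section~4]{BM17}: $G$ is
Lipschitz, and for some $n_0\ge1$,
\begin{equation}\label{eq:star}
\|G_{n_0}(x,z)-G_{n_0}(x,z')\|\le\|z-z'\|
\quad\text{for all $x\in\Delta$, $z,z'\in N$}.
\end{equation}
By~\eqref{eq:cocycle}, for each $n$ the maps $(x,z)\mapsto g_{h,x}(z)$,
$h\in\cH_n$, have a common Lipschitz constant $L_n$. The growth of $L_n$ will
play no role. \emph{From now on, $n$ is always a multiple of $n_0$}, so that
$g_{h,x}:N\to N$ is $1$-Lipschitz for $h\in\cH_n$.

Let $d$ be any metric on $\Delta$ satisfying $\|x-y\|\le C_1d(x,y)$ for some
constant $C_1$. For $w:\Delta\to\R$ and $v:\widehat\Delta\to\R$, put
\[
|w|_{\cB_\alpha(\Delta)}=\sup\frac{|w(x)-w(y)|}{d(x,y)^\alpha},\qquad
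|v|_{\cB_\alpha(\widehat\Delta)}
=\sup\frac{|v(x,z)-v(y,z')|}{(d(x,y)+\|z-z'\|)^\alpha},
\]
the suprema being over pairs of distinct points with $x,y\in\Delta_0$. Adding the
supremum norm gives the norms of the spaces $\cB_\alpha(\Delta)$ and
$\cB_\alpha(\widehat\Delta)$. (Observables are understood to be measurable on each
fibre, so that $\bar v$ is defined outside $\Delta_0$ too.)

\begin{prop}\label{prop:holder}
The map $v\mapsto\bar v$ is a bounded linear operator from
$\cB_\alpha(\widehat\Delta)$ to $\cB_\alpha(\Delta)$.
\end{prop}

For the proof, introduce the modulus of continuity
\[
\omega(t)=\sup\{|\eta_x(f)-\eta_y(f)|:\ \|x-y\|\le t,\ |f|_\alpha\le1\}.
\]
We may restrict to functions with $f(0)=0$. These form a compact subset of
$\cC^0(N)$ by Arzel\`a--Ascoli, so Proposition~\ref{prop:etax}(a) shows that
$\omega$ is bounded and that $\omega(t)\to0$ as $t\to0$.

Given $v$, we freeze the measures in the invariance equation at a point
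$y\in\Delta$:
\begin{equation}\label{eq:Phi}
\Phi_n(x,y)=\sum_{h\in\cH_n}p_h(x)\,\eta_{hy}(v_x\circ g_{h,x}).
\end{equation}
Everything that follows rests on the next inequality.

\begin{lemma}\label{lem:freeze}
If $x,y\in\Delta$ and $|v_x|_\alpha<\infty$, then
\[
|\bar v(x)-\Phi_n(x,y)|\le|v_x|_\alpha\;\omega(\theta_n\|x-y\|).
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:etax}(b), $\bar v(x)=\Phi_n(x,x)$. So the difference is
an average, with weights $p_h(x)$, of the numbers
$(\eta_{hx}-\eta_{hy})(v_x\circ g_{h,x})$. Now use
$|v_x\circ g_{h,x}|_\alpha\le|v_x|_\alpha$ and $\|hx-hy\|\le\theta_n\|x-y\|$.
\end{proof}

\begin{lemma}\label{lem:omega}
There is $K>0$ such that $\omega(t)\le Kt^\alpha$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Fix $n$ with $\theta_n\le\frac12$. Take $v(x,z)=f(z)$, where $|f|_\alpha\le1$ and
$f(0)=0$. Then $\bar v(x)=\eta_x(f)$ and $\Phi_n(y,y)=\eta_y(f)$. Directly
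from~\eqref{eq:Phi},
\[
|\Phi_n(x,y)-\Phi_n(y,y)|\le K'\|x-y\|^\alpha,\qquad
K'=L_n^\alpha+(\diam N)^\alpha\sum_{h\in\cH_n}|p_h|_\alpha .
\]
Together with Lemma~\ref{lem:freeze}, this gives
$\omega(t)\le K't^\alpha+\omega(t/2)$. Iterating, and using
$\omega(2^{-j}t)\to0$, we obtain the claim with $K=K'/(1-2^{-\alpha})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:holder}]
Let $x,y\in\Delta_0$. Since
$\bar v(x)-\bar v(y)=\eta_x(v_x-v_y)+(\eta_x-\eta_y)(v_y)$,
Lemma~\ref{lem:omega} gives
\begin{equation}\label{eq:two}
|\bar v(x)-\bar v(y)|\le|v_x-v_y|_\infty+K|v_y|_\alpha\|x-y\|^\alpha .
\end{equation}
The right-hand side is at most
$(1+KC_1^\alpha)|v|_{\cB_\alpha(\widehat\Delta)}\,d(x,y)^\alpha$. Also
$|\bar v|_\infty\le|v|_\infty$.
\end{proof}

\subsection*{H\"older regularity for suspensions}
Given a measurable roof function $R:\Delta\to\R^+$, let
$\Delta^R=\{(x,u):0\le u\le R(x)\}$ and
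$\widehat\Delta^R=\{(x,z,u):(x,u)\in\Delta^R,\ z\in N\}$. Define norms as above,
comparing only points at the same height~$u$, and let $\cB_\alpha(\Delta^R)$ and
$\cB_\alpha(\widehat\Delta^R)$ consist of the continuous functions of finite
norm. For $v\in\cB_\alpha(\widehat\Delta^R)$, put
$\bar v(x,u)=\eta_x(v(x,\cdot,u))$.

\begin{prop}\label{prop:flow}
The map $v\mapsto\bar v$ is a bounded linear operator from
$\cB_\alpha(\widehat\Delta^R)$ to $\cB_\alpha(\Delta^R)$.
\end{prop}

\begin{proof}
Inequality~\eqref{eq:two} involves only the fibres over $x$ and $y$. It therefore
applies to $v(\cdot,\cdot,u)$ whenever $x,y\in\Delta_0$ and
$(x,u),(y,u)\in\Delta^R$, and gives the same bound $1+KC_1^\alpha$. Since $N$ is
compact, $(x,u)\mapsto v(x,\cdot,u)\in\cC^0(N)$ is continuous, so $\bar v$ is
continuous by Proposition~\ref{prop:etax}(a).
\end{proof}

\section{$\cC^1$ regularity}
\label{sec:smooth}

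Suppose now that $N$ is a compact manifold, possibly with boundary, equipped with
a Riemannian metric, that $G$ is $\cC^1$, and that Definition~\ref{def:F} holds
with $\alpha=1$ and with $\cC^2$ branches. Let $D_u$ and $D_s$ denote derivatives
in $x$ and in $z$. We assume that for some $n_0\ge1$,
\begin{equation}\label{eq:Ds}
\|D_sG_{n_0}(x,z)\|\le1\quad\text{for all $(x,z)\in\Delta_0\times N$}.
\end{equation}
The space $\cC^1(\Delta)$ consists of the continuous functions on $\Delta$ having
a bounded continuous derivative on $\Delta_0$, and
$\|w\|_{\cC^1}=|w|_\infty+|Dw|_\infty$. For $\cC^1(\widehat\Delta)$, replace
$\Delta$ and $\Delta_0$ by $\widehat\Delta$ and $\Delta_0\times N$.

\begin{prop}\label{prop:C1}
If $v\in\cC^1(\widehat\Delta)$, then $\bar v\in\cC^1(\Delta)$. Moreover, there is
$C>0$, independent of $v$, such that for every $y\in\Delta_0$,
\[
\|D\bar v(y)\|\le C\sup_{z\in N}|v(y,z)|+C\sup_{z\in N}\|Dv(y,z)\|.
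\]
\end{prop}

\begin{rmk}
This contains~\cite[Proposition~11]{BM17}, whose hypothesis
$\|D_sG_n\|\le C_\lambda e^{-\lambda n}$ implies~\eqref{eq:Ds}. That result is
also stated for $G$ of class $\cC^1$, but its proof uses $\cC^2$ norms of the
maps $G_j$ \cite[Lemma~13(b)]{BM17} and uniform continuity of $Dv$
\cite[Lemma~14]{BM17}. Neither is needed below.
\end{rmk}

As distance on $N$ we take the minimum of $1$ and the Riemannian distance; this
allows $N$ to be disconnected. Then $G$ is Lipschitz, and~\eqref{eq:Ds}
gives~\eqref{eq:star} for $x\in\Delta_0$, hence for all $x$ by continuity. So
Section~\ref{sec:holder} applies with $\alpha=1$, and we write $|\cdot|_\Lip$ and
$\|\cdot\|_\Lip$ for $|\cdot|_\alpha$ and $\|\cdot\|_\alpha$. For
$v\in\cC^1(\widehat\Delta)$ and $x\in\Delta_0$,
\begin{equation}\label{eq:lipv}
|v_x|_\Lip\le2|v_x|_\infty+\sup_{z\in N}\|D_sv(x,z)\|\le2\|v\|_{\cC^1}.
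\end{equation}

The step from Lipschitz to $\cC^1$ is the following fact from calculus.

\begin{lemma}\label{lem:calc}
Let $\psi:\Delta_0\to\R$ and $\Psi_n:\Delta_0\times\Delta_0\to\R$, and let
$\varepsilon_n\to0$. Suppose that
\begin{itemize}
\item[(i)] $|\psi(x)-\Psi_n(x,y)|\le\varepsilon_n\|x-y\|$ for all
$x,y\in\Delta_0$;
\item[(ii)] $\Psi_n(\cdot,y)$ is differentiable at $y$, and its derivative
$A_n(y)$ at that point depends continuously on $y\in\Delta_0$.
\end{itemize}
Then $\psi$ is continuously differentiable on $\Delta_0$.
\end{lemma}

\begin{proof}
The slope $S_y(\chi)=\limsup_{x\to y}|\chi(x)-\chi(y)|/\|x-y\|$ satisfies the
triangle inequality, and equals $\|D\chi(y)\|$ if $\chi$ is differentiable at
$y$. By~(i), $\Psi_n(y,y)=\psi(y)$ and
$S_y(\psi-\Psi_n(\cdot,y))\le\varepsilon_n$. Hence
$\|A_n(y)-A_m(y)\|\le\varepsilon_n+\varepsilon_m$, so $A_n$ converges uniformly
to a continuous limit $A$. Fix $y$ and choose a smooth function $\chi$ with
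$D\chi(y)=A(y)$. Then
\[
S_y(\psi-\chi)\le\varepsilon_n+\|A_n(y)-A(y)\|\to0 .
\]
Thus $\psi-\chi$ has derivative zero at $y$, that is, $D\psi(y)=A(y)$.
\end{proof}

As a first application we recover the classical fact that $\varphi$, and hence
each $p_h$, is $\cC^1$ on $\Delta_0$. Indeed,
$\varphi(x)=\sum_{h\in\cH_n}J_h(x)\varphi(hx)$, so the lemma applies with
$\Psi_n(x,y)=\sum_{h\in\cH_n}J_h(x)\varphi(hy)$ and
$\varepsilon_n=C_J'|\varphi|_\Lip\theta_n$. Here
$A_n=\sum_h DJ_h\;\varphi\circ h$ is continuous because
$\sum_h|DJ_h|_\infty\le C_J'$. The argument for $\bar v$ is the same.

\begin{proof}[Proof of Proposition~\ref{prop:C1}]
By Proposition~\ref{prop:etax}(a), $\bar v$ is continuous on $\Delta$. We apply
Lemma~\ref{lem:calc} to $\psi=\bar v$ and $\Psi_n=\Phi_n$.
By Lemmas~\ref{lem:freeze} and~\ref{lem:omega} and~\eqref{eq:lipv}, condition~(i)
holds with $\varepsilon_n=2K\|v\|_{\cC^1}\theta_n$.

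For~(ii), fix $n$ and write
\[
\Phi_n(x,y)=\sum_{h\in\cH_n}\int_N w_h(x,z)\,d\eta_{hy}(z),\qquad
w_h(x,z)=p_h(x)\,v(x,g_{h,x}(z)).
\]
Each $w_h$ is $\cC^1$ on $\Delta_0\times N$, since by~\eqref{eq:cocycle} the map
$(x,z)\mapsto g_{h,x}(z)$ is a composition of $\cC^1$ maps there. Moreover
$\|D_uw_h\|\le(1+L_n)\|v\|_{\cC^1}\|p_h\|_\Lip$, which is summable over $h$
by~\eqref{eq:p}. The measures do not depend on $x$, so we may differentiate under
the sum and the integral to get
\[
A_n(y)=\sum_{h\in\cH_n}\int_N D_uw_h(y,z)\,d\eta_{hy}(z).
\]
The series converges uniformly, and each term is continuous in $y$ by
Proposition~\ref{prop:etax}(a). Hence~(ii) holds, and $\bar v$ is continuously
differentiable on $\Delta_0$.

Finally, divide~\eqref{eq:two} by $\|x-y\|$ and let $x\to y$. As $D_uv$ is
continuous and $N$ is compact, we obtain
\[
\|D\bar v(y)\|\le\sup_{z\in N}\|D_uv(y,z)\|+K|v_y|_\Lip .
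\]
By~\eqref{eq:lipv}, this gives the stated bound with $C=1+2K$. In particular,
$D\bar v$ is bounded.
\end{proof}

\end{document}
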